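\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cdbc}[1]{D^b_c(#1)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Wall}{Wall}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bR}{\mathbf R}
\newcommand{\bL}{\mathbf L}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem{lem}[thm]{Lemma}
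\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Relative Fourier-Mukai transforms for elliptic fibrations]{Relative Fourier-Mukai transforms for elliptic fibrations with reducible and non-Kodaira fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group of relative Fourier-Mukai transforms of a Weierstra\ss\ fibration is an extension of $\SL_2(\bbZ)$ by trivial transforms. We treat fibres that are not integral. For a flat, relatively minimal elliptic fibration with a rational section and smooth total space of any dimension, we prove that the group is an extension of $\SL_2(\bbZ)$ by the transforms which, \'etale locally on the base, are compositions of trivial transforms and wall-crossing functors between fine compactified Jacobians. No condition is imposed on the singular fibres. For families of the same curves over an arbitrary connected base, the description holds fibre by fibre.
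\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

The aim of this paper is to describe the group $\FM_T(\cdbc X)$ of relative Fourier-Mukai transforms of an elliptic fibration $X\to T$ whose fibres need not be integral. For Weierstra\ss\ fibrations, L\'opez Mart\'{\i}n, S\'anchez G\'omez and Tejero Prieto \cite[Theorem 2.8]{LST} showed that the action on rank and degree maps this group onto $\SL_2(\bbZ)$, and that the kernel consists of trivial transforms. Their proof rests on the fact that the kernel of a transform is a shifted sheaf. They also showed that this fails in the presence of a reducible fibre.

In the absolute case, the autoequivalences of singular integral curves of genus one were determined by Burban and Kreu\ss ler \cite{BK}, and those of cycles of projective lines by Opper \cite{Opp}. Karube \cite{Kar} studied stability conditions on reducible Kodaira curves. Over a base of dimension one, Uehara \cite{Ueh}, building on \cite{IU}, described the group for elliptic surfaces of non-zero Kodaira dimension whose reducible fibres are non-multiple of type $\mathrm I_n$; see also \cite{Ara}. Over a base of higher dimension there are flops, and there are fibres outside Kodaira's list \cite{Mir,Cat}. We know of no description of the group in that setting.

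A \emph{minimal elliptic fibration} will be a flat projective morphism $X\to T$ of smooth varieties such that $\omega_{X/T}$ is pulled back from $T$ and the generic fibre is a smooth curve of genus one with a rational point. We call its fibres \emph{generalized Kodaira curves}. They include the Weierstra\ss\ cubics and all non-multiple Kodaira fibres.

Near a point of $T$, a generic stability parameter $\theta$ gives a fine compactified Jacobian $J_\theta\to T$. This is again a minimal elliptic fibration, and a universal sheaf defines an equivalence $\Pi_\theta\colon\cdbc{J_\theta}\to\cdbc X$, which we call a \emph{Jacobian transform}. If two Jacobian transforms act in the same way on rank and degree, we call $\Pi_{\theta'}^{-1}\Pi_\theta$ a \emph{wall-crossing functor}. Our results say that these account for everything.

\begin{thm*}[Theorem \ref{t:main}]
Let $X\to T$ be a flat projective family of generalized Kodaira curves over a connected scheme, carrying a line bundle of relative degree one. There is an exact sequence
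$$1\lra\Wall_T(X)\lra\FM_T(\cdbc X)\stackrel{\widetilde{\ch}}\lra\SL_2(\bbZ)\lra1\,,$$
where $\Wall_T(X)$ consists of the transforms that, on every fibre, are compositions of wall-crossing functors and trivial transforms preserving rank and degree. If $X\to T$ is a minimal elliptic fibration, such a factorization exists over an \'etale neighbourhood of each point of $T$.
\end{thm*}

\begin{thm*}[Theorem \ref{t:generators}]
Every relative Fourier-Mukai transform between minimal elliptic fibrations is, \'etale locally on the base, a composition of Jacobian transforms, their inverses and trivial transforms.
\end{thm*}

For integral fibres there are no walls, and the first theorem is that of \cite{LST}. In general the factorization is local, since polarizations distinguishing the components of a fibre exist only \'etale locally. We do not determine the relations among the generators, and we do not treat multiple fibres.

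Our strategy is to shorten the kernel, one cohomological degree at a time, by passing to moduli spaces of stable sheaves. Since Serre duality is not available for arbitrary sheaves on a singular fibre $C$, we use the following substitute.

\begin{prop*}[Proposition \ref{p:form}]
There is a positive semidefinite form $q$ on the numerical Grothendieck group of $C$, with radical of rank two, such that $\dim\Hom(M,N)+\dim\Hom(N,M)\geq q(M,N)$ for all coherent sheaves $M,N$ on $C$.
\end{prop*}

Together with linear programming duality, this gives a stability function that weakly separates the top cohomology sheaves from the bottom ones. To make the separation strict we move along the walls of the space of stability conditions.

Several ideas come from elsewhere. Tilting between the extreme cohomologies of an object without negative self-extensions is the method of Hara and Wemyss \cite{HW}, and is related to the phase reduction of \cite{BDL}. Shimpi \cite{Shi} described torsion pairs numerically for flops and Kleinian singularities. The moduli transforms are those of Bridgeland and Maciocia \cite{Bri98,BM}, and our space of stability conditions is modelled on \cite{Bri08,Kar}. Surface sections were used by Cattaneo \cite{Cat} to study non-Kodaira fibres of threefolds.

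Section 1 constructs the form $q$ and the moduli transforms. Section 2 studies stability conditions on a fibre. Section 3 classifies the equivalences of the fibres and deduces the theorems.

\subsubsection*{Conventions}
Schemes are separated and of finite type over an algebraically closed field $\Bbbk$ of characteristic zero, and points are closed. A transform is \emph{trivial} if it has the form $f_*(-\otimes\mathcal L)[k]$, with $f$ an isomorphism over the base and $\mathcal L$ a line bundle. A \emph{brick} is an object with endomorphism ring $\Bbbk$. The \emph{tilt} of a heart at a torsion class $\cT$ is the heart $\langle\cT^\perp,\cT[-1]\rangle$.

\section{Relative Fourier-Mukai transforms}

We use the following facts about flat projective $T$-schemes, from \cite[\S2]{HLS} and \cite[\S1]{LST}. Relative Fourier-Mukai transforms are stable under inversion and base change. They preserve perfect complexes, and their kernels have finite homological dimension over both factors. A kernel with this last property defines an equivalence $\Phi$ if and only if it defines an equivalence $\Phi_t$ on each fibre. The set of $x$ for which $\Phi(\cO_x)$ is a sheaf placed in a given degree is open. Finally, a transform that takes skyscraper sheaves to skyscraper sheaves is trivial.

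\begin{lem}\label{l:basic}
\begin{enumerate}
\item If the fibre over $t$ is connected and $\Phi_t$ takes every skyscraper to a shifted skyscraper, then $\Phi$ is trivial over a neighbourhood of $t$.
\item Let $C$ be a Gorenstein curve and $E\in\cdbc C$. Suppose that for all $x$ we have $\Hom(E,\cO_x[i])=0$ for $i<0$ and $\Hom(\cO_x,E[i])=0$ for $i\leq0$. Then $E$ is a sheaf with no non-zero subsheaf of finite length.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By openness, connectedness and properness, the kernel is a shift of a flat family of sheaves over a neighbourhood of $t$. These sheaves have length one.

(2) The first condition puts $E$ in degrees $\leq0$. As $\cO_x^\vee=\cO_x[-1]$, the second puts the derived dual $E^\vee$ in degrees $\leq0$. Hence $E=E^{\vee\vee}$ lies in degrees $\geq0$.
\end{proof}

\subsection{A quadratic form on the Grothendieck group}

Fix a minimal elliptic fibration $X\to T$ and a point $t\in T$, and put $C=X_t$. We replace $T$ by an \'etale neighbourhood of $t$ whenever needed. The curve $C$ is connected and Gorenstein, with trivial dualizing sheaf. The closure of a rational section gives a line bundle of relative degree one.

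For a sheaf $E$ on $C$, let $c_1(E)$ be its one-dimensional cycle. Let $K$ be the Grothendieck group of $\cdbc C$ modulo the kernel of the pairing with perfect complexes. A class in $K$ is determined by $c_1$ and $\chi$. The classes of perfect complexes form the saturated sublattice
$$\Lambda=\bbZ[\cO_C]\oplus\bbZ[\cO_x]\subset K,$$
whose coordinates are the rank $r$ and the degree $d=\chi$. The Euler form on $\Lambda$ is $rd'-r'd$. So a Fourier-Mukai transform between generalized Kodaira curves has a \emph{matrix} in $\SL_2(\bbZ)$.

\begin{lem}\label{l:duval}
Let $\Gamma\subset T$ be a general smooth curve through $t$. Near $C$, the surface $S=X\times_T\Gamma$ has at most Du Val singularities. The same $\Gamma$ works for all minimal elliptic fibrations over $T$ with the same generic fibre.
\end{lem}
\begin{proof}
Let $\nu$ generate $\omega_{X/T}$. Write the generic fibre as $y^2=x^3+fx+g$, with $\nu=dx/y$. Over the codimension one points of $T$, $X$ is the minimal regular model, so the equation is integral and minimal there. Thus $f,g$ are regular on $T$, and they depend on the generic fibre only, up to units.

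Suppose that $\ord_tf\geq4$ and $\ord_tg\geq6$, and let $t_1,\dots,t_e$ be coordinates at $t$. Substitute $t_1=s$, $t_i=su_i$ for $i>1$, $x=s^2x'$ and $y=s^3y'$. The divisor $s=0$ on the resulting hypersurface defines a valuation along which $dt_1\wedge\dots\wedge dt_e\wedge\nu$ has order $e-2$. But this form generates $\omega_X$, and the centre of the valuation on $X$ lies in $C$, so it has codimension at least $e$. As $X$ is smooth, the order is at least $e-1$, a contradiction.

So for general $\Gamma$ the equation stays minimal on $\Gamma$, and $\Gamma$ is not contained in the discriminant. Off the discriminant the Weierstra\ss\ model is an abelian scheme. The birational map from $X$ to it is then a crepant morphism, hence an isomorphism. Therefore $S$ is an integral Gorenstein surface, and $\omega_{S/\Gamma}$ is generated by the N\'eron differential of its generic fibre. That differential is regular on any resolution $\rho\colon\tilde S\to S$, so $\rho_*\omega_{\tilde S}=\omega_S$. Hence $S$ is normal with rational Gorenstein singularities.
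\end{proof}

From now on $\rho\colon\tilde S\to S$ is the minimal resolution. It is a relatively minimal elliptic surface with a section. In particular $h^0(\cO_C)=1$, and the components of a reducible $C$ are rational. Define
$$q(v,w)=-\rho^*c_1(v)\cdot\rho^*c_1(w),\qquad R=\{w\in K:0<q(w,w)\leq2\},$$
where $\rho^*$ is the pull-back of $\mathbb Q$-Cartier divisors. By Zariski's lemma $q$ is positive semidefinite with radical $\Lambda$. So $R$ is a finite union of cosets of $\Lambda$.

\begin{prop}\label{p:form}
For coherent sheaves $M,N$ on $C$ we have
\begin{equation}\label{e:hom}
\dim\Hom(M,N)+\dim\Hom(N,M)\geq q(M,N).
\end{equation}
In particular, a sheaf which is a brick has class in $R\cup\Lambda$. Relative Fourier-Mukai transforms between minimal elliptic fibrations with the same generic fibre preserve $q$.
\end{prop}
\begin{proof}
Let $\pi\colon\cS\to S$ be the canonical smooth stack of $S$. Its canonical bundle is trivial near $C$, and $\pi_*$ is exact. The sheaves killed by $\pi_*$, which we call null, are filtered by the non-trivial irreducible representations $V_i$ at the stacky points. The McKay correspondence \cite{KV} matches the $V_i$, up to shift, with the sheaves $\cO(-1)$ on the exceptional curves of $\tilde S$. Riemann-Roch on $\tilde S$ then gives, for complexes $A,B$ on $\cS$ supported over $C$,
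\begin{equation}\label{e:euler}
\chi(A,B)=q(\pi_*A,\pi_*B)+\sum_{i,j}c_{ij}\,\chi(A,V_i)\,\chi(B,V_j).
\end{equation}
Here $(c_{ij})$ is the inverse of the Cartan matrix of the singularities. It is positive definite and has non-negative entries.

Let $\tilde M$ be the quotient of $\pi^*M$ by its largest null subsheaf. It has no null subsheaves or quotients, so $\chi(\tilde M,V_i)\leq0$ by Serre duality. Also $\pi_*\tilde M=M$ and $\Hom(\tilde M,\tilde N)=\Hom(M,N)$. By Serre duality again, the left side of \eqref{e:hom} is at least $\chi(\tilde M,\tilde N)$, which is at least $q(M,N)$ by \eqref{e:euler}.

If $P$ is a perfect complex on $S$ supported on $C$, then $\bL\pi^*P$ is orthogonal to the $V_i$, so $\chi_S(P,M)=q(P,M)$. The classes of such $P$ span $K\otimes\mathbb Q$, because $S$ is $\mathbb Q$-factorial. The last assertion follows by base change to $\Gamma$.
\end{proof}

\subsection{Moduli transforms}

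Let $v\in\Lambda$ be primitive, of rank $r>0$ and degree $d$. Let $\theta\colon K\to\bbR$ be additive, with $\theta(v)=0$ and $\theta(\cO_x)>0$. A sheaf of class $v$ is \emph{$\theta$-stable} if $\theta<0$ on its non-zero proper subsheaves. We call $\theta$ \emph{generic} if it vanishes nowhere on $R$.

An unstable sheaf is destabilized by a brick. So for generic $\theta$, semistability implies stability, and stability depends only on the signs of $\theta$ on $R$. In particular $\theta$ may be taken rational.

\begin{prop}\label{p:moduli}
Let $\theta$ be generic. Near $t$ there is a minimal elliptic fibration $Y\to T$, with the same generic fibre as $X$, and a relative Fourier-Mukai transform $\Pi_\theta\colon\cdbc Y\to\cdbc X$ whose kernel is a universal sheaf. It takes the skyscrapers of $Y_t$ to $\theta$-stable sheaves of class $v$.
\end{prop}
\begin{proof}
Each component of $C$ meets a relative Cartier divisor, \'etale locally, that misses the other components. So we may take $\theta=\chi+B\cdot c_1$ with $B$ a $\mathbb Q$-divisor on $X$. After twisting by a line bundle $B$ is relatively ample, and $\theta$-stability is slope stability. In the relative moduli space \cite{Sim}, let $Y$ be the closure of the family of stable bundles of rank $r$ and degree $d$ on the smooth fibres. It is integral and projective over $T$, and its generic fibre is that of $X$, by Atiyah's classification. Near $t$ it parametrizes only stable sheaves. It carries a universal sheaf, since $\gcd(r,d)=1$ and $X$ has a line bundle of relative degree one.

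We claim that $\dim Y_t\leq1$. Let $E$ be a stable sheaf of class $v$ on $C$. Since $\chi(\tilde E,\tilde E)\leq2$, formula \eqref{e:euler} leaves finitely many possibilities for the vector $(\chi(\tilde E,V_i))_i$. Two such sheaves with the same non-zero vector have $\chi(\tilde E,\tilde E')>0$, so they are isomorphic. Hence, with finitely many exceptions, $\bR\Hom(\tilde E,V_i)=0$ for all $i$. In that case the cone of $\bL\pi^*E\to\tilde E$ is bounded above, has null cohomology and is left orthogonal to the $V_i$, so it vanishes. Thus $E$ is perfect on $S$. By \eqref{e:euler} and Serre duality, $\bR\Hom_S(E,E')=0$ for every other stable sheaf $E'$ of class $v$.

Let $Y'\subset Y$ be the closure of the part lying over $\Gamma\setminus\{t\}$. It is a surface, and $\dim Y'_t=1$. Let $\cG\in\cdbc S$ be the direct image of the universal sheaf restricted to $Y'$. If a non-exceptional $E$ is not a point of $Y'$, then $\bR\Hom_S(E,\cG)=0$. On the other hand, $\bL\rho^*E$ has first Chern class $r\rho^*[C]$ and Euler characteristic $d$, as does a member $E_1$ of $Y'$ on a smooth fibre. Riemann-Roch gives $\chi_S(E,\cG)=\chi_S(E_1,\cG)$. This number is $1$, since the universal sheaf gives an equivalence over the smooth locus. The contradiction proves the claim.

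After shrinking $T$ we get $\dim Y\times_TY\leq\dim X+1$. We apply the criterion of \cite[\S6]{BM} and \cite[\S6]{BKR}, whose proof is local over $T$. It says that an integral subscheme $Y$ of a fine moduli space of stable sheaves invariant under $\otimes\,\omega_X$, projective over $T$, with $\dim Y=\dim X$ and satisfying this bound, is smooth, and that the universal sheaf gives an equivalence. Being equidimensional, $Y\to T$ is flat. The equivalence commutes with the relative Serre functors, so $\omega_{Y/T}$ is trivial near $Y_t$.
\end{proof}

\begin{defin}
We call $\Pi_\theta$, for any choice of universal sheaf, a \emph{moduli transform}, and a \emph{Jacobian transform} if $r=1$. A \emph{wall-crossing functor} is a composition $\Pi_{\theta'}^{-1}\Pi_\theta$ of Jacobian transforms of one minimal elliptic fibration that have the same matrix. We use the same names for the restrictions to the fibres over $t$.
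\end{defin}

\section{Stability conditions for generalized Kodaira curves}

\subsection{Charts}

We consider stability conditions $\sigma=(Z,\cP)$ on $\cdbc C$ with the support property with respect to $K$ \cite{Bri07,Bay}. Let $\Omega$ be the set of $Z\colon K\to\mathbb C$ that are injective on $\Lambda\otimes\bbR$ and vanish nowhere on $R$. For $Z\in\Omega$ we have $|Z(w)|\geq c\|w\|$ on $R\cup\Lambda$, with $c>0$ locally uniform in $Z$.

Let $\beta,h\colon K\to\bbR$ satisfy $\beta(\cO_x)=1$ and $h(\cO_x)=0$, with $h$ positive on every component of $C$. If $Z=-\beta+ih\in\Omega$, slope stability on $\Coh C$ defines a stability condition $\sigma_{\beta,h}$. The support property follows from Proposition \ref{p:form}. Let $U(C)$ be the union of the $\widetilde{\mathrm{GL}}{}^+_2(\bbR)$-orbits of the $\sigma_{\beta,h}$.

By Lemma \ref{l:basic}(2), if all skyscrapers are stable of phase $1$ then $\cP(0,1]\subset\Coh C$, and these hearts are equal. Walls for the class $[\cO_x]$ are locally finite. So $U(C)$ is open, $\sigma_{\beta,h}$ is continuous in $(\beta,h)$, and $U(C)$ is connected; compare \cite[\S\S9--10]{Bri08}. Let $\Sigma$ be the connected component containing $U(C)$ of the space of stability conditions with $Z\in\Omega$.

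A \emph{chart} is a composition $\Psi\colon\cdbc Y\to\cdbc X$ of moduli transforms and trivial transforms, defined near $t$. Its \emph{point class} is $[\Psi_t\cO_y]\in\Lambda$, and we put $U_\Psi=\Psi_tU(Y_t)$. We say that a primitive $\delta\in\Lambda$ is \emph{generic} for $\sigma$ if $Z(w)\notin\bbR Z(\delta)$ for all $w\in R$. Such $\sigma$ form a dense open subset $\Sigma_\delta\subset\Sigma$.

\begin{lem}\label{l:overlap}
Let $\sigma\in U_\Psi$ and let $\delta$ be generic for $\sigma$. There is a chart $\Psi'$ with point class $\pm\delta$ and $\sigma\in U_{\Psi'}$, unique up to a trivial transform. It can be taken to be $\Psi$ if $\pm\delta$ is the point class of $\Psi$, and of the form $\Psi\Pi_\theta$ otherwise.
\end{lem}
\begin{proof}
In the second case, let $v=\pm\Psi_t^{-1}\delta$ have positive rank. For sheaves of class $v$ on $Y_t$, $\sigma$-stability is $\theta$-stability for a generic $\theta$. So $\Psi\Pi_\theta$ takes skyscrapers to $\sigma$-stable objects of a single phase, and $\sigma\in U_{\Psi\Pi_\theta}$. In any chart $\Psi'$ as in the statement, the $\sigma$-stable objects of class $\pm\delta$ are the shifted skyscrapers. Uniqueness follows from Lemma \ref{l:basic}(1).
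\end{proof}

In particular $U_\Psi$ meets $U_{\Psi\Pi_\theta}$, so all the $U_\Psi$ lie in $\Sigma$.

\begin{prop}\label{p:cover}
\begin{enumerate}
\item If $\delta_1,\delta_2$ are linearly independent, then $\Sigma_{\delta_1}\cup\Sigma_{\delta_2}$ is connected.
\item Every $\sigma\in\Sigma_\delta$ lies in $U_\Psi$ for a chart $\Psi$ with point class $\pm\delta$.
\item Stable objects for any $\sigma\in\Sigma$ have class in $R\cup\Lambda$, and $\Sigma$ is a covering of a connected component of $\Omega$.
\end{enumerate}
\end{prop}
\begin{proof}
The complement of $\Sigma_{\delta_1}\cup\Sigma_{\delta_2}$ is a locally finite union of submanifolds of real codimension two. This gives (1).

If $\Psi$ has point class $\pm\delta$, then $U_\Psi\cap\Sigma_\delta$ is open and closed in $\Sigma_\delta$. Indeed, for a component $G$ of $Y_t$ we have $[\cO_G]\in R\cup\Lambda$, so $h(\cO_G)$ does not vanish on $\Sigma_\delta$. By Lemma \ref{l:overlap}, the union of all $U_\Psi$ therefore meets each $\Sigma_\delta$ in a union of connected components. Now (2) follows from (1).

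The first part of (3) holds on each $U_\Psi$ by Proposition \ref{p:form}. It extends to $\Sigma$ because stability is an open condition and $\Sigma_\delta$ is dense. The support property is thus locally uniform over $\Omega$, which gives the covering property as in \cite[Proposition 8.3]{Bri08}.
\end{proof}

\subsection{Moving along a wall}

Fix a primitive $\delta\in\Lambda$. Call $\sigma\in\Sigma$ \emph{normalized} if $Z=-\beta+ih$ with $\beta(\delta)=1$ and $h(\delta)=0$. For such $\sigma$ put
$$\cA=\cP(0,1],\qquad R_\sigma=\{w\in R:h(w)=0\}.$$
The set $R_\sigma$ is finite modulo $\bbZ\delta$, and $h(R)$ is discrete. The category $\cP(1)=\{E\in\cA:h(E)=0\}$ has finite length. For $\xi\colon K\to\bbR$, let $\cT_\xi\subset\cP(1)$ be the torsion class of objects all of whose non-zero quotients have $\xi<0$.

\begin{lem}\label{l:perturb}
Let $\eta\colon K\to\bbR$ vanish on $\Lambda$. For small $\eps>0$, let $\sigma_\eps$ be the deformation of $\sigma$ with central charge $Z+i\eps\eta$. Its heart is the tilt of $\cA$ at $\cT_\eta$, and $R_{\sigma_\eps}=R_\sigma\cap\ker\eta$. Moreover $\cP(0,1)\subset\cP_\eps(0,1)$, and $\cP_\eps(1)$ contains every $E\in\cP(1)$ with $\eta(E)=0$ and $\eta\geq0$ on subobjects.
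\end{lem}
\begin{proof}
The signs of $h+\eps\eta$ on $R\cup\Lambda$ are constant on some interval $0<\eps<\eps_0$. On this interval, a stable object of integer phase stays stable of that phase for nearby $\eps$. So, for any object $E$ and integer $k$, the conditions $\phi^\pm_\eps(E)=k$ are open and closed. Hence $\cP_\eps(1)$ and $\cP_\eps(0,1)$ do not depend on $\eps$, and we may take $\eps$ small for each object separately.

Continuity of phases then gives $\cP(0,1)\subset\cP_\eps(0,1)$. By local finiteness of walls, stability for $\sigma_\eps$ of an object of $\cP(1)$ is slope stability inside $\cP(1)$, for the slope $-\eta/\beta$. The assertions follow.
\end{proof}

Choose $\eta$ vanishing nowhere on $R_\sigma$. By Proposition \ref{p:cover}(2), the heart of $\sigma_\eps$ is $\Coh Y_t$ in some chart. So objects of $\cA$ have cohomology sheaves in degrees $-1$ and $0$, and the one in degree $-1$ has $h=0$. The functional $h$ is non-negative on the components of $Y_t$. Let $J\subsetneq Y_t$ be the union of those on which it vanishes. Then $\cP(1)$ consists of the objects of $\cA$ supported on $J$ and finitely many points, and it contains all skyscrapers.

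It follows that $\cP(1)=\bigoplus_Q\cW_Q$, where $Q$ runs over the connected components of $J$ and the points outside $J$. Here $\cW_Q$ is the heart of a bounded $t$-structure on the category $\cD_Q$ of complexes supported on $Q$. We call the $\cW_Q$ \emph{blocks}, of \emph{curve} or \emph{point} type. The $\cD_Q$ are the indecomposable summands of the triangulated category generated by $\cP(1)$, so they do not depend on $\eta$. Let $K_Q\subset K$ be the span of the classes in $\cD_Q$. As $J\neq Y_t$, the groups $K_Q/\bbZ\delta$ are independent in $K/\Lambda$.

\begin{lem}\label{l:block}
\begin{enumerate}
\item If $E\in\cA$ and $\Hom(E,\cW_Q)=0$, then $\Hom(E,\cD_Q)=0$.
\item The simple objects of a block of curve type form a basis of $K_Q$, and their classes lie in $R_\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\cW_Q$ contains the skyscrapers of $Q$, the cohomology sheaf of $E$ in degree $0$ is supported away from $Q$. The part of $E$ supported on $Q$ is then a direct summand lying in $\cW_Q$, so it is zero.

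(2) The curve $Q$ is connected with rational components. So the Grothendieck group of $\cD_Q$ is generated by the components and one point, and it maps isomorphically to $K_Q$. Simple objects are stable, so their classes lie in $R_\sigma\cup\bbZ\delta$. If one had class in $\bbZ\delta$, it would be the only composition factor of every $\cO_x$ with $x\in Q$. This is impossible, as these sheaves have disjoint supports.
\end{proof}

\begin{lem}\label{l:lift}
Let $L$ be a simple object of a block of curve type. There is a normalized $\sigma'\in\Sigma$, with $h'=h$ and $Z'|_\Lambda=Z|_\Lambda$, whose heart is the tilt of $\cA$ at $\langle L\rangle$.
\end{lem}
\begin{proof}
By Lemma \ref{l:block}(2) there is $\beta_0$, equal to $\beta$ on $\Lambda$, which vanishes on $L$ and is positive on the other simple objects of $\cP(1)$. Take $\beta'$ close to $\beta_0$ and equal to $\beta$ on $\Lambda$, with $\beta'(L)<0$. Choose it so that neither $\beta'$ nor $\eta=\beta'-\beta$ vanishes anywhere on $R_\sigma$.

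The objects of $\cP(1)$ that are stable for the slope $-\eta/\beta$ have classes in $R_\sigma\cup\bbZ\delta$, and $\beta_0$ is discrete on this set. So $\beta'$ is non-zero on each of them, and negative only on those lying in $\langle L\rangle$. Hence $\cT_{\beta'}=\langle L\rangle$. Moreover $\beta'$ is positive on the non-zero objects with $h=0$ of the tilt $\cA''$ of $\cA$ at $\langle L\rangle$.

Take the chart in which the tilt of $\cA$ at $\cT_\eta$ is $\Coh Y_t$. By the covering property, the stability conditions $\sigma_{\beta',h+\eps\eta}$ of this chart converge, as $\eps\to0$, to some $\sigma'\in\Sigma$ with $Z'=-\beta'+ih$. Let $\cA'$ be its heart.

Both $\cA'$ and $\cA''$ have the form $\langle\cG[1],{}^\perp\cG\rangle$ for a torsion-free class $\cG$ of sheaves with $h=0$. For $\cA'$ this is Lemma \ref{l:perturb}, and for $\cA''$ it holds because $\cT_{\beta'}\subset\cT_\eta$. In both hearts $\beta'$ is positive on non-zero objects with $h=0$. This forces $\cG$ to be the class of sheaves with $h=0$ all of whose non-zero subsheaves have $\beta'<0$. So $\cA'=\cA''$.
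\end{proof}

\begin{prop}\label{p:dich}
Let $(\cT,\cF)$ be a torsion pair in a block $\cW=\cW_Q$ of curve type. At least one of the following holds.
\begin{enumerate}
\item[(a)] There is $\eta\colon K\to\bbR$, zero on $\Lambda$ and on the other blocks, non-zero on $K_Q$, and non-negative on $\cF$.
\item[(b)] There is a normalized $\sigma'\in\Sigma$, with $h'=h$ and $Z'|_\Lambda=Z|_\Lambda$, whose heart is the tilt of $\cA$ at $\cT$.
\end{enumerate}
In case \textup{(a)}, the perturbation by $\eta$ has $R_{\sigma_\eps}\subsetneq R_\sigma$. In case \textup{(b)}, the block of $\sigma'$ in $\cD_Q$ is $\langle\cF,\cT[-1]\rangle$.
\end{prop}
\begin{proof}
We construct normalized $\sigma_k$, starting with $\sigma_0=\sigma$, whose hearts are the tilts of $\cA$ at torsion classes $\cT_k\subset\cT$. If $\cT_k=\cT$, then (b) holds. Otherwise $\cT\cap\cT_k^\perp$ is a non-zero torsion class in the block of $\sigma_k$. It contains a simple object $L_k$ of that block. Lemma \ref{l:lift} gives $\sigma_{k+1}$, with $\cT_{k+1}=\langle\cT_k,L_k\rangle$.

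Suppose that this never stops. Then $\beta_k\geq0$ on $\cF$, $\beta_0(L_k)>0$, and $\beta_k(L_k)>0>\beta_l(L_k)$ for $l>k$. So the $[L_k]$ are distinct elements of $R_\sigma$, and each changes sign between $\beta_0$ and $\beta_{k+1}$. Since $R_\sigma$ is finite modulo $\bbZ\delta$ and $\beta_k(\delta)=1$, the restrictions of the $\beta_k$ to $K_Q$ are unbounded. A limit point of $\beta_k/\|\beta_k\|$ on $K_Q$ vanishes on $\delta$ and is non-negative on $\cF$. It extends to a functional $\eta$ as in (a). This $\eta$ is non-zero on a simple object, hence on an element of $R_\sigma$.
\end{proof}

\begin{prop}\label{p:radical}
Let $\sigma$ be normalized. If $M\in\cP(0,1)$ and $N\in\cP(1)$ are non-zero and have classes in $\Lambda$, then $\Hom(M,N)\neq0$.
\end{prop}
\begin{proof}
Take a counterexample with $R_\sigma$ minimal, and a chart as before Lemma \ref{l:block}. There $M$ is a sheaf of positive rank, so it maps onto every skyscraper. The block components of $N$ have $c_1=0$, so we may assume that $N$ lies in one block $\cW_Q$. This block is of curve type, since otherwise $N$ would contain a skyscraper.

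Apply Proposition \ref{p:dich} to the torsion-free class $\cF=\{F\in\cW_Q:\Hom(M,F)=0\}$, which contains $N$. In case (a), Lemma \ref{l:perturb} gives a counterexample with smaller $R_\sigma$. In case (b), $M$ lies in the new heart and has no non-zero morphism to $\langle\cF,\cT[-1]\rangle$. Then $\Hom(M,\cD_Q)=0$ by Lemma \ref{l:block}(1), although $\cD_Q$ contains skyscrapers.
\end{proof}

\section{Relative Fourier-Mukai transforms for elliptic fibrations}

\subsection{Derived equivalences for generalized Kodaira curves}

Let $C'$ be a generalized Kodaira curve and let $\Theta\colon\cdbc{C'}\to\cdbc C$ be a Fourier-Mukai transform. Let $\cH$ be the set of objects $\Theta(\cO_x)$, for $x\in C'$. They are bricks with classes in $\Lambda$ and without negative self-extensions. Distinct members have no non-zero morphisms between them in any degree.

These properties survive if we shift each member separately, and we allow ourselves to do so. We say that $\cH$ has \emph{width $\leq n$} in a heart if, after such shifts, all members have cohomology in degrees $[-n,0]$. In any chart the width is finite, and the cohomology sheaves of the members form a bounded family, by generic flatness.

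\begin{lem}\label{l:extreme}
Let $\sigma$ be normalized and suppose that the members of $\cH$ have $\cA$-cohomology in degrees $[-n,0]$. Let $\cW$ be a block such that no member lies in $\cW[n]$. Let $N_E$ be the largest subobject of $H^{-n}_\cA(E)$ in $\cW$, and suppose that some $N_E\neq0$. Then there is a least $j$ such that $\Hom(E,\cW[j])\neq0$ for some $E\in\cH$, and $0\leq j\leq n$. Moreover $\Hom(E,F[j])=0$ for all $E\in\cH$ and all $F$ in the torsion-free class of $\cW$ generated by the $N_{E'}$, $E'\in\cH$.
\end{lem}
\begin{proof}
Write $\cW=\cW_Q$. If $\Hom(E,\cW[i])=0$ for all $i<j$, then Lemma \ref{l:block}(1) and induction show that $H^{-i}_\cA(E)$ is left orthogonal to $\cD_Q$ for $i<j$. So the least $j$ exists and $j\leq n$. Also $\Hom(E,F[j])=\Hom(H^{-j}_\cA(E),F)$ for $F\in\cW$.

It is therefore enough to treat $F=N_{E'}$. Given a non-zero map $E\to N_{E'}[j]$, its composition with $N_{E'}[j]\to E'[j-n]$ is non-zero on $H^{-j}_\cA$. This forces $E=E'$ and $j=n$, and the composition is invertible. Then $E$ is a direct summand of $N_E[n]$, which was excluded.
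\end{proof}

Suppose that $\cH$ has width $\leq n$ in the heart $\Coh Y_t$ of a chart, with $n\geq1$. Place in degree $0$ the members supported at a point that are shifted sheaves. Then the sheaves $H^{-n}(E)$ have no subsheaf of finite length, by Lemma \ref{l:extreme} for blocks of point type.

Let $\mathfrak M$ be the class of quotients of finite direct sums of the $H^0(E)$. Let $\mathfrak N$ be the class of subsheaves of finite direct sums of the $H^{-n}(E)$. Since $\Hom(E,E'[-n])=0$, we have $\Hom(\mathfrak M,\mathfrak N)=0$. By boundedness, the quotients of the individual $H^0(E)$ have finitely many $c_1$, and their $\chi$ is bounded below. Similarly, the subsheaves of the $H^{-n}(E)$ have finitely many $c_1$, and their $\chi$ is bounded above. So the conditions on $\beta=\chi+B\cdot c_1$ in the next proof are finite systems of linear inequalities. Fix a rational $h$, positive on the components of $Y_t$ and vanishing nowhere on $R$.

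\begin{prop}\label{p:separate}
In this situation the following hold.
\begin{enumerate}
\item There is $\sigma\in\Sigma$, normalized for some $\delta$, with $\cH\subset\cP[1,n+1]$.
\item If some component of $Y_t$ lies in the support of no $H^0(E)$, then $\cH$ has width $\leq n-1$ in another chart.
\end{enumerate}
\end{prop}
\begin{proof}
(1) It is enough to find a rational $\beta$ with $\beta\geq0$ on $\mathfrak M$ and $\beta\leq0$ on $\mathfrak N$. Then the $\sigma_{\beta,h}$-phases of the members lie in $[\frac12,n+\frac12]$. We normalize for a primitive $\delta\in\Lambda$ of phase $\frac12$.

Suppose that there is no such $\beta$. Minimize $\lambda$ subject to $\beta\geq0$ on $\mathfrak M$ and $\beta\leq\lambda h$ on $\mathfrak N$. The minimum is attained and is positive. At an optimal $\beta$, linear programming duality gives $M\in\mathfrak M$ and $N\in\mathfrak N$ with
$$c_1(M)=c_1(N)\neq0,\qquad\beta(M)=0,\qquad\beta(N)=\lambda h(N).$$
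These sheaves are semistable, of slopes $0$ and $\lambda$. So $\Hom(N,M)=0$, and also $\Hom(M,N)=0$. By \eqref{e:hom}, $q(M,M)=q(M,N)\leq0$, so both classes lie in $\Lambda$. After normalizing so that $N$ has phase $1$, this contradicts Proposition \ref{p:radical}.

(2) We claim that there is $\beta$ which is positive on the non-zero sheaves of $\mathfrak M$ and negative on those of $\mathfrak N$. If not, Farkas' lemma gives $M\in\mathfrak M$ and $N\in\mathfrak N$, not both zero, with $c_1(M)=c_1(N)$ and $\chi(M)\leq\chi(N)$.

As $N$ is pure, this common cycle is non-zero. It omits a component, so $q(M,N)>0$, and \eqref{e:hom} gives a non-zero map $N\to M$. This map is not invertible, since $\Hom(M,N)=0$. Its cokernel and kernel thus form another pair of the same kind. Iterating, we obtain an infinite chain of proper quotients of $M$, which is impossible.

The set of $\beta$ as in the claim is open. Choose one that is rational and vanishes nowhere on $R$. The $\sigma_{\beta,h}$-phases of the members then lie in $(\frac12,n+\frac12)$. By Proposition \ref{p:cover}(2), $\cP(\frac12,\frac32]$ is the heart of a chart.
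\end{proof}

The next result leads from the conclusion of (1) to the hypothesis of (2).

\begin{prop}\label{p:support}
Let $\sigma$ be normalized, with $\cH\subset\cP[1,n+1]$ and $n\geq1$. There is a chart in which, after shifts, the members have cohomology sheaves in degrees $[-n,0]$, and some component of $Y_t$ lies in the support of no $H^0(E)$.
\end{prop}
\begin{proof}
Consider the normalized $\sigma'$ with $Z'|_\Lambda=Z|_\Lambda$, together with choices of shifts, such that:
\begin{enumerate}
\item[(i)] $h'(w)>0$ whenever $w\in R$ and $h(w)>0$;
\item[(ii)] every $E\in\cH$ has $\cA'$-cohomology in degrees $[-n,0]$, and $h(H^0_{\cA'}(E))=0$.
\end{enumerate}
One example is $\sigma$ itself. By (i), $h$ vanishes on $\cP'(1)$. Hence (ii) is preserved when a member lying in $\cP'(1)[k]$ is shifted into $\cP'(1)$. It is also preserved when $\cA'$ is tilted at a torsion class $\cT\subset\cP'(1)$ with $\Hom(\cT,H^{-n}_{\cA'}(E))=0$ for all $E$, because the new $H^0$ is the quotient of the old one by its $\cT$-part.

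Choose such data with $R_{\sigma'}$ minimal. We claim that $\sigma'$ has no block of curve type. Suppose that $\cW$ is one, and shift into $\cW$ every member lying in some $\cW[k]$. With $N_E$ as in Lemma \ref{l:extreme}, let $\cF$ be the torsion-free class generated by the $N_E$, and let $\cT$ be the corresponding torsion class of $\cW$.

If case (a) of Proposition \ref{p:dich} held, then $\cT_\eta\subset\cT$. The perturbation by $\eta$ would satisfy (i) and (ii), against minimality. So (a) fails. In particular $\cF\neq0$, and (b) provides $\sigma''$ with the same $h'$, which again satisfies (i) and (ii) and is minimal.

No member lies in a shift of $\cW$. Indeed, a member $E_0\in\cW$ belongs to $\cT$, because $\Hom(E_0[n],E)=0$ for all $E$. Then $Z''(E_0)$ and $Z'(E_0)$ would have opposite signs, although $[E_0]\in\Lambda$. So no shifting was actually needed.

Let $j\leq n$ be as in Lemma \ref{l:extreme}. That lemma gives $\Hom(E,\cF[i])=0$ for $i\leq j$, and we have $\Hom(E,\cT[i-1])=0$ for $i\leq j$ by the choice of $j$. So the integer $j$ attached to the block $\langle\cF,\cT[-1]\rangle$ of $\sigma''$ is strictly larger. The whole argument applies again to $\sigma''$ and this block, with no change of shifts. Thus $j$ increases indefinitely while remaining at most $n$. This proves the claim.

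All classes in $\cP'(1)$ are now multiples of $\delta$. So a small perturbation does not change the heart, and $\cA'=\Coh Y_t$ in a chart, with $h'$ positive on all components. By (i), $h$ is non-negative on all components. It is positive on one of them, since $h=h'$ on $\Lambda$. By (ii), that component lies in the support of no $H^0(E)$.
\end{proof}

\begin{thm}\label{t:fibre}
For every Fourier-Mukai transform $\Theta\colon\cdbc{C'}\to\cdbc C$ there is a chart $\Psi$ such that $\Psi_t^{-1}\Theta$ is trivial.
\end{thm}
\begin{proof}
Propositions \ref{p:separate}(1), \ref{p:support} and \ref{p:separate}(2), applied in turn, lower a positive width by one. So we may pass to a chart in which every $E_x=\Theta(\cO_x)$ is a shifted sheaf. By openness and connectedness the shift is independent of $x$, and we take it to be zero. The $E_x$ have a common primitive class $v\in\Lambda$. If its rank is zero, they are skyscrapers and we are done.

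Otherwise, let $N$ be a non-zero proper subsheaf of $E_x$. Then $\Hom(E_y,N)=0$ for all $y$. By Lemma \ref{l:basic}(2), $\Theta^{-1}N$ is a non-zero pure sheaf of dimension one. For an ample divisor $H$ on $C'$, the functional $\theta=-H\cdot c_1(\Theta^{-1}(-))$ is therefore negative on $N$ and zero on $v$. It is positive on skyscrapers, since $E_x$ has a skyscraper quotient. So all the $E_x$ are $\theta$-stable.

By boundedness they remain stable for a nearby generic $\theta$. They are then stable for a $\sigma\in\Sigma_v$. In the chart given by Lemma \ref{l:overlap} they are shifted skyscrapers, and Lemma \ref{l:basic}(1) concludes.
\end{proof}

\subsection{Relative Fourier-Mukai transforms and elliptic fibrations}

It remains to replace moduli transforms of arbitrary rank by wall-crossing functors.

\begin{prop}\label{p:chain}
A chart with matrix $1$ is, near $t$, a composition of wall-crossing functors and trivial transforms with matrix $1$.
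\end{prop}
\begin{proof}
Let $\Psi$ be the chart, and put $\delta_1=[\cO_x]$ and $\delta_2=[\cO_C]$. By Proposition \ref{p:cover}, the connected space $\Sigma_{\delta_1}\cup\Sigma_{\delta_2}$ is covered by the open sets $U_{\Psi'}\cap\Sigma_{\delta_i}$, where $\Psi'$ has point class $\pm\delta_i$. So there is a finite chain of such sets, from the identity chart to $\Psi$, in which consecutive sets meet.

By Lemma \ref{l:overlap}, consecutive charts with the same $i$ differ by a trivial transform. We thus obtain charts
$$\mathrm{id}=\Psi_0,\ \Xi_1,\ \Psi_1,\ \dots,\ \Xi_m,\ \Psi_m,$$
with $\Psi_m^{-1}\Psi$ trivial, where the $\Psi_k$ have point class $\pm\delta_1$ and the $\Xi_k$ have point class $\pm\delta_2$. Composing with a shift and a twist, we give each $\Psi_k$ the matrix $1$.

Since $\delta_1,\delta_2$ is a basis of $\Lambda$, the class $\delta_1$ has rank $\pm1$ in the chart $\Xi_k$. By Lemma \ref{l:overlap}, $\Xi_k^{-1}\Psi_{k-1}$ and $\Xi_k^{-1}\Psi_k$ are Jacobian transforms followed by shifts; here isomorphisms and twists are absorbed into the universal sheaves. They have the same matrix, so the two shifts have the same parity. Hence $\Psi_{k-1}^{-1}\Psi_k$ is a wall-crossing functor followed by an even shift.
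\end{proof}

\begin{thm}\label{t:generators}
Let $\Phi\colon\cdbc{X'}\to\cdbc X$ be a relative Fourier-Mukai transform between minimal elliptic fibrations over $T$. Over an \'etale neighbourhood of any $t\in T$, it is a composition of Jacobian transforms, their inverses and trivial transforms. If $\Phi_t$ has matrix $1$, it is a composition there of wall-crossing functors and trivial transforms with matrix $1$.
\end{thm}
\begin{proof}
Jacobian transforms and twists realize every matrix in $\SL_2(\bbZ)$ by composition. So it is enough to prove the second assertion. By Theorem \ref{t:fibre} and Lemma \ref{l:basic}(1), there is a chart $\Psi$ such that $\Psi^{-1}\Phi$ is trivial near $t$. Thus $\Phi$ is itself a chart, and Proposition \ref{p:chain} applies.
\end{proof}

\begin{thm}\label{t:main}
Let $X\to T$ be a flat projective morphism to a connected scheme, whose fibres are generalized Kodaira curves. Assume that $X$ has a line bundle $\mathcal L$ of relative degree one. Let $\Wall_T(X)$ be the group of relative Fourier-Mukai transforms $\Phi$ of $X$ such that every $\Phi_t$ is a composition of wall-crossing functors and trivial transforms with matrix $1$. Then
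$$1\lra\Wall_T(X)\lra\FM_T(\cdbc X)\stackrel{\widetilde{\ch}}\lra\SL_2(\bbZ)\lra1$$
is exact, where $\widetilde{\ch}(\Phi)$ is the matrix of any $\Phi_t$. If $X\to T$ is a minimal elliptic fibration, each element of $\Wall_T(X)$ has such a factorization over an \'etale neighbourhood of each point of $T$.
\end{thm}
\begin{proof}
The matrix of $\Phi_t$ is determined by the rank and degree on $X_t$ of the perfect complexes $\Phi(\cO_X)$ and $\Phi(\mathcal L)$. So it does not depend on $t$.

Surjectivity is proved as in \cite{LST}. The ideal sheaf of the relative diagonal defines an equivalence for any flat projective family of Gorenstein curves of genus one with trivial dualizing sheaf \cite[\S2]{HLS}. Its matrix is $\left(\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\right)$, and that of $-\otimes\mathcal L$ is $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. These generate $\SL_2(\bbZ)$.

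Clearly $\Wall_T(X)\subset\ker\widetilde{\ch}$. Conversely, let $\widetilde{\ch}(\Phi)=1$ and $t\in T$. Realize $X_t$ as a fibre of a minimal elliptic fibration. By Theorem \ref{t:fibre}, $\Phi_t$ is the restriction of a chart composed with a trivial transform. After moving a shift and a twist from one factor to the other, both have matrix $1$. Proposition \ref{p:chain} then gives $\Phi\in\Wall_T(X)$. The last assertion is contained in Theorem \ref{t:generators}.
\end{proof}

\begin{rem}
If all fibres are integral, then $K=\Lambda$ and $\theta$ is determined by $v$ up to scale. All wall-crossing functors are then trivial. So an element of $\Wall_T(X)$ takes skyscrapers to skyscrapers, up to an even shift, and is a trivial transform given by a line bundle of relative degree zero. This recovers \cite[Theorem 2.8]{LST}.
\end{rem}

\end{document}
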